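# Counting pairs: a short proof for online network design with delays and Poisson arrivals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu, Ren and Liu proved constant ratios of expectations under Poisson arrivals for facility location, multi-root aggregation on trees, and online service on trees. We give short proofs of all three results and improve the ratios from 27.249, 94.415 and 24.326 to **25, 36 and 24**. The lower bounds count requests and subtract colliding pairs. No linear programming, tail estimates or computer verification are needed.

## 1. Problems and results

Requests arrive at finitely many locations $x$ by independent Poisson processes of known rates $\lambda_x\ge0$. Request $i$ has location $x_i$ and arrival time $a_i$. If served at time $t_i\ge a_i$, it pays the waiting cost $t_i-a_i$. Actions are instantaneous and may be simultaneous. Their spatial cost depends on the problem.

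* **Facility location.** Locations and facilities lie in a finite metric $d$. Serving a batch at facility $f$ costs $c_f\ge0$, plus $d(x_i,f)$ for each request. Every batch pays for a new opening.
* **Multi-root aggregation.** Locations are vertices of a tree with nonnegative edge lengths and a nonempty set of roots. A service chooses a root $r$ and a subtree containing $r$ and the batch. It pays an activation cost $c_r\ge0$ plus the length of the subtree.
* **Online service.** A server starts at a given vertex $s_0$ of a tree with positive edge lengths. It serves requests by visiting them and pays the distance travelled.

Let $\mathrm{ALG}_T$ and $\mathrm{OPT}_T$ be the online and unrestricted offline costs of serving all arrivals in $[0,T]$, including costs paid after $T$. The algorithm is not told $T$. Its *ratio* is $\limsup_{T\to\infty}\mathbb E[\mathrm{ALG}_T]/\mathbb E[\mathrm{OPT}_T]$.

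### Previous results

Mari, Pawłowski, Ren and Sankowski [2] obtained a constant ratio for aggregation with one root. For the three problems above, the best results I know, and the only proofs I know, are those of Lu, Ren and Liu [1]. Their deterministic algorithms have ratios below 27.249, 94.415 and 24.326, respectively. The second has polynomial-time preprocessing.

### The theorem

> **Theorem.** Every instance of each problem has a deterministic online algorithm that completes every finite input, and constants $U,K\ge0$, such that for all $T\ge0$
> $$\mathbb E[\mathrm{ALG}_T]\le UT+K\qquad\text{and}\qquad UT\le C\,\mathbb E[\mathrm{OPT}_T].$$
>
> **(a)** For facility location, $C=25$. Each location is assigned to one fixed facility.
>
> **(b)** For multi-root aggregation, $C=36$. Each vertex is assigned to one fixed root. The vertices assigned to a root, if any, form a connected subtree containing it.
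>
> **(c)** For online service, $C=24$. The server returns to one fixed home after every tour.
>
> On rational instances of (b) and (c), preprocessing is polynomial in the binary input length and all service periods are rational.

Thus $\mathbb E[\mathrm{ALG}_T]\le C\,\mathbb E[\mathrm{OPT}_T]+K$ always holds, and the ratio is at most $C$ when $U>0$. If $U=0$, the expected optimum is bounded, a case excluded from the definition of the ratio in [1].

### What is new

| Ingredient of [1] | Replacement here |
|---|---|
| Multiscale LP, its dual, phase selection and certified numerical evaluation | One equation per vertex and one count of pairs (§3) |
| Two-site competitive analysis and a queue potential | Counting alternations of fair coins (§4) |
| Multi-round connected 0-extension, a computer check of $512\times64$ cases, and a second LP with its decomposition | One random shift with at most $n$ outcomes, giving stretch 6 instead of $313/8$ (§5) |
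| Crowding thresholds and Poisson tail estimates | A second count of pairs (§6) |

The polynomial-time claim in (c) is also new. Our algorithms are variants of those in [1]. Our auxiliary one-root ratio, 6, is weaker than their auxiliary ratio $1431/593$, but all three final ratios are better.

From [1] I keep several ideas: thinning requests separately for each edge, telescoping along root paths, the centroid with its antipodal coupling, choosing the best of a few rooted instances, and the quadratic facility radii. Those radii adapt constructions of Mettu–Plaxton [3] and Pál–Tardos [4]. Power-of-two periods are classical [5]. Cutting at a scale set by the distance to the terminals is in the spirit of work on 0-extension [6]. No result of these papers is assumed.

## 2. Two facts about the arrivals

Let $\Gamma=\sum_x\lambda_x$, which we may assume is positive. The input on $[0,T]$ consists of $N\sim\mathrm{Poisson}(\Gamma T)$ independent requests. Each has a uniform arrival time and, independently, location $x$ with probability $\lambda_x/\Gamma$. We ignore the null event of an arrival at time 0.

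**Pairs.** Since $\mathbb E[N(N-1)]=(\Gamma T)^2$, every measurable $g\ge0$ satisfies
$$
\begin{aligned}
\mathbb E\sum_{i\ne j}g(x_i,x_j,a_j-a_i)
&=\sum_{x,y}\lambda_x\lambda_y\int_0^T\!\!\int_0^T g(x,y,b-a)\,db\,da\\
&\le T\sum_{x,y}\lambda_x\lambda_y\int_{\mathbb R}g(x,y,s)\,ds.
\end{aligned}\tag{1}
$$
The sum on the left is over ordered pairs.

**Waiting.** If each request at $x$ is served at the next multiple of $p>0$, their expected total waiting is at most
$$\lambda_x\lceil T/p\rceil\,p^2/2\le \lambda_x p\,(T+p)/2.\tag{2}$$

## 3. Aggregation with one root

Both tree results rest on this section. Consider an $n$-vertex tree with root $o$, in which a service buys a subtree containing $o$ and the batch. Name each edge by its lower endpoint $v$, and let $w_v\ge0$ be its cost. Let $P_x$ be the set of edges between $x$ and $o$. Say that $x$ is *below* $v$ if $v\in P_x$, and let $\Lambda_v$ be the total rate below $v$.

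If requests are collected for $\alpha$ time units, roughly $\max\{1,\Lambda_v\alpha\}$ of them share each purchase of $v$. To balance waiting against these shares, define $\alpha_x\ge0$ as the solution of
$$\alpha=\sum_{v\in P_x}\frac{w_v}{\max\{1,\Lambda_v\alpha\}}.\tag{3}$$
The right side is nonnegative, continuous and nonincreasing in $\alpha$, so there is exactly one solution. It is zero exactly when $P_x$ is free. Extending the path can only increase the right side, so $\alpha_x$ is nondecreasing away from $o$.

Put $m_{xv}=1/\max\{1,\Lambda_v\alpha_x\}$ for $v\in P_x$, and $m_{xv}=0$ otherwise. By (3) and the inequality $\Lambda_v\alpha_xm_{xv}\le1$,
$$\sum_v w_vm_{xv}=\alpha_x,\qquad \sum_x\lambda_x\alpha_xm_{xv}\le1.\tag{4}$$
We compare both the online and the offline cost with $A=\sum_x\lambda_x\alpha_x$.

### The periodic algorithm

If $\alpha_x=0$, put $p_x=0$ and serve requests at $x$ immediately for free. Otherwise let $p_x$ be the least number $2^k\ge\alpha_x$ with $k\in\mathbb Z$, and serve each request at $x$ at the next multiple of $p_x$. Requests due at the same time form one batch, which buys the union of their root paths. Define
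$$U=\sum_v\frac{w_v\Lambda_v}{\max\{1,\Lambda_vp_v\}}+\frac12\sum_x\lambda_xp_x.\tag{5}$$

**Lemma 1.** *The periodic algorithm has expected cost at most $UT+K$, with $K$ independent of $T$, and $U\le3A$. For rational data, the periods and $U$ are computable in polynomial time.*

*Proof.* Let $w_v>0$. Every period below $v$ is a multiple of $p_v$. Hence $v$ is bought at most $T/p_v$ times up to time $T$, and at most once per location afterwards. Each purchase also serves a new request below $v$. The expected number of purchases is therefore at most $T\min\{\Lambda_v,1/p_v\}+n$. Together with (2), this gives the cost bound with $K=n\sum_vw_v+\frac12\sum_x\lambda_xp_x^2$.

Let $v'$ be the parent of $v$. Multiply (3) by $\alpha$ and compare the equations for $v$ and $v'$. Since $\alpha/\max\{1,\Lambda\alpha\}$ is nondecreasing in $\alpha$,
$$\alpha_v^2\ge\alpha_{v'}^2+\alpha_vw_vm_{vv}.$$
Thus $w_vm_{vv}\le2(\alpha_v-\alpha_{v'})$. This also holds if $\alpha_v=0$, since then $w_v=0$. As $p_v\ge\alpha_v$, the first sum in (5) is at most
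$$2\sum_v\Lambda_v(\alpha_v-\alpha_{v'})=2\sum_x\lambda_x\sum_{v\in P_x}(\alpha_v-\alpha_{v'})=2A.$$
The second term of (5) is at most $A$, because $p_x\le2\alpha_x$.

Finally, we can test whether $2^k\ge\alpha_x$ by substituting $2^k$ into (3). If $P_x$ has cost $D>0$, then $D/\max\{1,\Gamma D\}\le\alpha_x\le D$. So polynomially many tests, on rationals of polynomial length, suffice. ∎

### Disjoint windows

The following experiment is used only in the analysis. Given the input, make all these choices independently:

* Give request $i$ a closed time *window* starting at $a_i$, with length uniform in $[0,\alpha_{x_i}]$.
* For each edge $v$, *mark $i$ for $v$* with probability $m_{x_iv}$.

Let $F_v$ consist of the requests marked for $v$ whose window contains the arrival of no other request marked for $v$. Its members lie below $v$. Their windows are pairwise disjoint, because of two intersecting intervals, one contains the left endpoint of the other.

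Given service times, call a request *late* if it is served after its window. Let $L_v$ be the number of late members of $F_v$.

**Lemma 2.**

*(i) Averaging over the input and the experiment, $\sum_vw_v\,\mathbb E|F_v|\ge AT/2$.*

*(ii) For every fixed input and fixed service times, averaging over the experiment alone, $\sum_vw_v\,\mathbb E[L_v]\le\sum_i(t_i-a_i)$.*

*Proof.* (i) Put $\mu_v=\sum_x\lambda_xm_{xv}$. The expected number of requests marked for $v$ is $\mu_vT$. Consider the ordered pairs $i\ne j$ of such requests with $a_j$ in the window of $i$. A window at $x$ has mean length $\alpha_x/2$, so by (1) and (4) the expected number of these pairs is at most
$$T\sum_{x,y}\lambda_x\lambda_y\,m_{xv}m_{yv}\,\frac{\alpha_x}{2}\le\frac{\mu_vT}{2}.$$
Every marked request outside $F_v$ is the first member of such a pair. Hence $\mathbb E|F_v|\ge\mu_vT/2$. Finally, $\sum_vw_v\mu_v=A$ by (4).

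(ii) Whether $i$ is late is independent of its marks. Its expected contribution is therefore at most
$$\sum_vw_vm_{x_iv}\Pr(i\text{ is late})=\alpha_{x_i}\Pr(i\text{ is late})\le t_i-a_i.\qquad∎$$

**Corollary 3.** *With one root, $\mathbb E[\mathrm{OPT}_T]\ge AT/2\ge UT/6$.*

*Proof.* Fix an input and any schedule for it. The schedule buys $v$ during the window of each member of $F_v$ that is not late. These windows are disjoint, so it buys $v$ at least $|F_v|-L_v$ times. By Lemma 2(ii), its purchases and waiting together cost at least $\sum_vw_v\,\mathbb E[\,|F_v|\mid\text{input}]$. Average over inputs, and apply Lemmas 2(i) and 1. ∎

## 4. Online service: proof of (c)

Choose a home $o$ minimizing the rate-weighted sum of hop distances to all vertices. Call the components left by deleting $o$ *branches*. Each branch has rate at most $\Gamma/2$, since otherwise stepping into it would decrease the sum.

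Root the tree at $o$ and apply §3 with $w_v=2\ell_v$, where $\ell_v$ is the length of edge $v$.

**Algorithm.** At the first arrival, move to $o$. Simulate the periodic algorithm, and traverse each subtree it buys by a depth-first tour from $o$. The tour's length equals the subtree's $w$-cost, and no request is served later than in the simulation. Lemma 1 gives the running time and the upper bound, with $U\le3A$ and with $d(s_0,o)$ added to $K$. If two sites have positive rates, one of them differs from $o$, so $U>0$.

It remains to prove that $\mathbb E[\mathrm{OPT}_T]\ge AT/8$.

**Relabelling.** Divide a circle of circumference $\Gamma$ into half-open arcs of lengths $\lambda_x$, keeping each branch contiguous. Give each request a uniform point in the arc of its location, and toss a fair coin. On tails, replace the point by its antipode. The request's *label* is the vertex whose arc contains the resulting point.

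For either outcome of the coin, the resulting point is uniform on the circle. Hence the labelled input has the same law as the real input. Moreover, given the labelled input, the coins are independent and fair.

Run the experiment of §3 on the labelled input. A member of $F_v$ has its label below $v$.

* If its coin is heads, its real location is its label, and so is below $v$.
* If its coin is tails, its real location is outside the label's branch, because a branch occupies at most half the circle. So it is not below $v$.

Write down the side of edge $v$ containing $s_0$, followed by the sides containing the real locations of the members of $F_v$, in arrival order. Let $X_v$ be the number of changes in this sequence. Given the labelled input, windows and marks, the terms after the first are independent fair coins. Therefore
$$\mathbb E[X_v]=\tfrac12\,\mathbb E|F_v|.$$

**Counting crossings.** Fix the real input and any trajectory serving it. The members of $F_v$ that are not late are served in arrival order, since their windows are disjoint. Deleting one term of a sequence removes at most two changes. Thus the server crosses $v$ at least $X_v-2L_v$ times, and its movement is at least
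$$\sum_v\ell_vX_v-\sum_vw_vL_v.$$
Apply Lemma 2(ii) to each fixed relabelling. It shows that the expectation of the subtracted sum is at most the trajectory's waiting cost. The trajectory's total cost is therefore at least $\sum_v\ell_v\,\mathbb E[X_v\mid\text{real input}]$. Averaging over inputs and using Lemma 2(i),
$$\mathbb E[\mathrm{OPT}_T]\ge\frac14\sum_vw_v\,\mathbb E|F_v|\ge\frac{AT}{8}\ge\frac{UT}{24}.\qquad∎$$

## 5. Multi-root aggregation: proof of (b)

Hang the $n$-vertex tree from an arbitrary vertex $z$. For $v\ne z$, let $v'$ be its parent and $\ell_v$ the length of $vv'$. Define
$$h(v)=\min\{c_r+d(v,r): r\text{ is a root in the subtree of }v\},$$
with $h(v)=\infty$ if there is no such root. When $h(v)$ is finite, let $\tau(v)$ be the minimizing root, with ties broken by one fixed order. If $u$ is an ancestor of $v$, then
$$h(u)\le h(v)+d(u,v).\tag{6}$$

**One random shift.** Put $\phi_v=\min\{1,2\ell_v/h(v)\}$, read as 1 if $h(v)=0$ and as 0 if $h(v)=\infty$. Let $\Phi(z)=0$ and $\Phi(v)=\Phi(v')+\phi_v$. For $\xi\in[0,1)$, *cut* the edge $vv'$ if
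$$\lfloor\Phi(v)+\xi\rfloor\ne\lfloor\Phi(v')+\xi\rfloor.$$
For uniform $\xi$, this happens with probability $\phi_v$.

Call the top vertex of each remaining component its *head*. Every head has finite $h$. Add a new vertex $o$, and join each head $v$ to $o$ by an edge of cost $h(v)$. This gives a tree $\mathcal T_\xi$ with the single root $o$. The floors change only at the values $\xi=(-\Phi(v))\bmod1$, which include 0. So these at most $n$ values produce all the trees $\mathcal T_\xi$.

**Lemma 4.**

*(i) Every service in $\mathcal T_\xi$ can be carried out in the original instance at no greater cost, using a connected assignment that depends only on $\xi$.*

*(ii) For uniform $\xi$, every original service can be carried out in $\mathcal T_\xi$ at no more than 6 times its spatial cost in expectation.*

*Proof.* (i) Assign the component with head $v$ to $\tau(v)$. Replace each purchased edge $ov$ by the path from $v$ to $\tau(v)$ and the activation of $\tau(v)$. These cost $h(v)$, and we obtain one valid service for each component used.

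For connectedness, note that every vertex $y$ on the path from a head $v$ down to $\tau(v)$ has $\tau(y)=\tau(v)$, by the fixed tie rule. The head of $y$ also lies on this path. Hence the whole path is assigned to $\tau(v)$.

(ii) Let the service use root $r$ and a subtree $S$ of length $\ell(S)$ with top vertex $t$. Then $h(t)\le c_r+\ell(S)$.

Let $u$ be the head of the component of $t$, and put $s=d(u,t)$. No edge between $u$ and $t$ is cut, so their values $\phi_v$ sum to less than 1. In particular each is less than 1, and (6) gives
$$2\ell_v=\phi_vh(v)\le\phi_v\,(h(t)+s)$$
for each of these edges. Summing gives $2s\le h(t)+s$, so $s\le h(t)$. By (6) again, the path from $t$ to $o$ in $\mathcal T_\xi$ costs $s+h(u)\le3h(t)$.

Buy this path. For every vertex $v\ne t$ of $S$, also buy its parent edge in $\mathcal T_\xi$, which leads to $v'\in S$ or to $o$. This connects all of $S$ to $o$. The parent edge costs $h(v)$ with probability $\phi_v$ and $\ell_v$ otherwise, so its expected cost is at most $3\ell_v$. The expected total is at most
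$$3h(t)+3\ell(S)\le6\,(c_r+\ell(S)).\qquad∎$$

**Algorithm.** For each of the at most $n$ trees, compute the value $U_\xi$ in (5). Choose a tree with the smallest value, and call that value $U$. Run the periodic algorithm on this tree and translate its services by Lemma 4(i). For rational data, $h$, $\Phi$ and the trees are computable in polynomial time. Lemma 1 then gives polynomial preprocessing and $\mathbb E[\mathrm{ALG}_T]\le UT+K$.

**Lower bound.** Let $\mathrm{OPT}^\xi_T$ be the optimum in $\mathcal T_\xi$. Apply Lemma 4(ii) to each service of an original schedule, keeping all service times. Waiting is unchanged, so $\mathbb E_\xi[\mathrm{OPT}^\xi_T]\le6\,\mathrm{OPT}_T$ on every input. By Corollary 3,
$$UT\le\mathbb E_\xi[U_\xi]\,T\le6\,\mathbb E_\xi\mathbb E[\mathrm{OPT}^\xi_T]\le36\,\mathbb E[\mathrm{OPT}_T].\qquad∎$$

## 6. Facility location: proof of (a)

Discard request locations of rate zero, and write $s_+=\max\{s,0\}$. For each facility $f$, let $R_f$ be the largest number in $[0,4c_f]$ such that
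$$\sum_x\lambda_x\,(R_f-d(x,f))_+^2\le c_f.\tag{7}$$
Call $f$ *immediate* if $R_f=4c_f$, and *periodic* otherwise. For a periodic facility, (7) is an equality and $R_f>0$. Put
$$\beta_x=\min_f\max\{d(x,f),R_f\},\qquad B=\sum_x\lambda_x\beta_x,\qquad U=\tfrac{15}{4}B.$$

### Algorithm

Scan the facilities in nondecreasing order of $R_f$. Select $f$ unless an already selected facility is within distance $2R_f$. Two properties follow.

1. Distinct selected facilities $f,g$ satisfy $d(f,g)>2\max\{R_f,R_g\}$.
2. Each $x$ has a selected facility $g_x$ with $R_{g_x}\le\beta_x$ and $d(x,g_x)\le3\beta_x$. Indeed, take a facility attaining $\beta_x$ or, if it was rejected, one that caused the rejection.

If $d(x,f)<R_f$ for a selected $f$, assign $x$ to $f$. By property 1, there is at most one such $f$. If there is none, assign $x$ to $g_x$.

An immediate facility serves each assigned request on arrival. A periodic facility $f$ serves its pending requests, if any, at the multiples of $R_f/2$.

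### Upper bound

We charge costs per request, leaving out a total $K$ independent of $T$. This total covers the term $\lambda_xp^2/2$ in (2) and one last opening of each periodic facility.

A request assigned to $f$ pays its connection and $R_f/4$. The latter is its own opening if $f$ is immediate, and its mean wait if $f$ is periodic. By equality in (7), the openings of a periodic $f$ cost, per unit time, at most
$$2c_f/R_f\le\sum_x\lambda_x\cdot2\,(R_f-d(x,f))_+.$$
Only locations assigned to $f$ contribute to this sum. So a request at $x$, assigned to $f$ at distance $d$, is charged at most
$$d+R_f/4+2(R_f-d)_+.$$

* If $d\ge R_f$, then $f=g_x$ and the charge is at most $\frac{13}{4}\beta_x$.
* If $d<R_f$, the charge is $(2R_f-d)+R_f/4\le\frac54(2R_f-d)$. Moreover, $2R_f-d\le3\beta_x$. This is clear if $f=g_x$, and otherwise follows from $2R_f<d(f,g_x)\le d+3\beta_x$.

In both cases the charge is at most $\frac{15}4\beta_x$. Hence $\mathbb E[\mathrm{ALG}_T]\le UT+K$.

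### Lower bound

Put $\rho_x=\beta_x/5$, and let $M_x>0$ be the total rate at distance at most $2\rho_x$ from $x$.

Suppose that $d(x,f)<\rho_x$. The definition of $\beta_x$ forces $R_f\ge5\rho_x$, and every location counted in $M_x$ is within $3\rho_x$ of $f$. From $R_f\le4c_f$ and (7), we get
$$c_f\ge\rho_x\qquad\text{and}\qquad c_f\ge4\rho_x^2M_x.\tag{8}$$

Write $\rho_i=\rho_{x_i}$ and $M_i=M_{x_i}$. For distinct requests $i,j$, define
$$k_{ij}=\frac{(1-|a_i-a_j|/\rho_i)_+}{4M_i}$$
if $\rho_i>0$ and $d(x_i,x_j)\le2\rho_i$, and put $k_{ij}=0$ otherwise. We claim that on every input
$$\mathrm{OPT}_T\ge\sum_i\rho_i-\sum_{i\ne j}k_{ij}.\tag{9}$$

Since $k_{ij}\ge0$, it suffices to prove the corresponding inequality for one batch, served at facility $f$ at time $t$. Let
$$\delta_i=\bigl(\rho_i-d(x_i,f)-(t-a_i)\bigr)_+$$
be the part of $\rho_i$ not covered by the connection and waiting of $i$. We must show that $\sum_i\delta_i\le c_f+\sum_{i\ne j}k_{ij}$, with sums over the batch.

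Keep only the requests with $\delta_i>0$. If there are none, we are done. Otherwise (8) applies to each of them, so $q_i=\delta_i/c_f\in(0,1]$. Bonferroni's inequality for independent events of probabilities $q_i$ gives $\sum_iq_i-\sum_{\{i,j\}}q_iq_j\le1$, where the second sum is over unordered pairs. Equivalently,
$$\sum_i\delta_i\le c_f+\sum_{\{i,j\}}\frac{\delta_i\delta_j}{c_f}.$$
Name the members of a pair so that $\rho_i\ge\rho_j$. Both are within $\rho_i$ of $f$, so $d(x_i,x_j)\le2\rho_i$. The earlier of them waits at least $|a_i-a_j|$. Therefore, by (8),
$$\frac{\delta_i\delta_j}{c_f}\le\frac{\rho_i\,(\rho_i-|a_i-a_j|)_+}{4\rho_i^2M_i}=k_{ij}.$$
This proves (9).

Since $\int_{\mathbb R}(1-|s|/\rho)_+\,ds=\rho$, formula (1) gives
$$\mathbb E\sum_{i\ne j}k_{ij}\le T\sum_x\lambda_xM_x\frac{\rho_x}{4M_x}=\frac T4\sum_x\lambda_x\rho_x.$$
Taking expectations in (9), we conclude that
$$\mathbb E[\mathrm{OPT}_T]\ge\frac{3T}4\sum_x\lambda_x\rho_x=\frac{3BT}{20}=\frac{UT}{25}.\qquad∎$$

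*Remark.* The explicit additive term in the facility theorem of [1] is also available. Give a selected periodic facility with assigned rate $\Lambda$ the period $p=\sqrt{2c_f/\Lambda}$ instead. This minimizes $c_f/p+\Lambda p/2$, so the rate bound $U$ remains valid. The facility then contributes $c_f+\Lambda p^2/2=2c_f$ to $K$.
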